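\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Overlaps between complex symmetric and Ginibre matrices]
{Eigenvector overlaps in the crossover from complex symmetric to Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the eigenvector self-overlap, or squared eigenvalue condition number, in the bulk of the Gaussian ensemble joining complex symmetric matrices to the Ginibre ensemble. When the correlation between transposed entries of the $N\times N$ matrix is $1-g/N$, a new one-parameter family of laws appears. The rescaled overlap is an inverse gamma variable times an independent factor, which depends on the angle between the left and right eigenvectors and has an elementary density. The family interpolates between the known laws for the symmetry classes AI$^\dagger$ and A. We also compute the mean overlap at finite $N$, in the bulk and at the edge.
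\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction}

The sensitivity of an eigenvalue of a non-normal matrix is measured by the self-overlap $O$ of its left and right eigenvectors. This is the squared condition number of numerical analysis, and the Petermann factor of laser physics \cite{FSPB}. Consider a complex Ginibre matrix of size $N$ and an eigenvalue at $\sqrt N w$, $|w|<1$. Chalker and Mehlig \cite{CM98} found that the mean of $O$ is asymptotic to $N(1-|w|^2)$, and Walters and Starr \cite{WS} treated the edge. Bourgade and Dubach \cite{BD} and Fyodorov \cite{F18} proved that $O/(N(1-|w|^2))$ converges to $1/G$, where $G$ is a gamma variable of shape $2$.

The Ginibre ensemble represents class A, one of three bulk classes of non-Hermitian matrices \cite{HKKU}. Open systems that obey reciprocity are modelled by complex symmetric matrices, class AI$^\dagger$. Exact results for this class are recent. Akemann, Fyodorov and Savin \cite{AFS} obtained the distribution of the overlap, Xiao, Chen and Ryu \cite{XCR} obtained the joint eigenvalue density, and parametric correlations were studied in \cite{F26}.

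It is natural to ask what happens when reciprocity is broken gradually. The Hermitian version of this problem is classical. It was solved for eigenvalues by Pandey and Mehta \cite{PM}, and for eigenvectors by Sommers and Iida \cite{SI} and by van Langen, Brouwer and Beenakker \cite{LBB}. The non-Hermitian crossover was investigated numerically in \cite{JPP}. The work closest to ours is that of Crumpton and Mezzadri \cite{CrM}. They found the joint density of an eigenvalue and its right eigenvector in the interpolating Gaussian ensemble, and deduced the eigenvalue density and its transition regime. That joint density does not determine the law of $O$, which to our knowledge was known only at the two endpoints.

Each endpoint has a simplification that is lost in between. For Ginibre matrices it is the invariance under unitary similarity. For symmetric matrices it is the coincidence of left and right eigenvectors.

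In this paper we solve the crossover problem for the overlap in the bulk. We keep both eigenvectors as variables and let the correlation $\tau$ between transposed entries depend on $N$. The angle between the eigenvectors stays random precisely when $1-\tau$ is of order $1/N$, and we find its joint limit law with $O$ in closed form. In particular, the formula of Chalker and Mehlig becomes
\[
N(1-|w|^2)\Bigl(1-\frac{1-e^{-\theta}}{2\theta}\Bigr),\qquad \theta=\lim N(1-\tau)(1-|w|^2).
\]

Some questions are left open. At the edge we obtain the mean overlap but not its limit law. We treat Gaussian entries only, and we do not consider the crossover to class AII$^\dagger$.

The rest of this section defines the ensembles and states the exact formulae and the limit theorems. Section \ref{Compare} compares the new laws with the known ones. The exact formulae are proved in Section \ref{ProofExact}, the main theorem in Section \ref{ProofMain}, and the results on the mean and on interpolation in Section \ref{ProofMean}. Appendix \ref{App} contains a duality formula for determinants.

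\subsection{The ensembles}

Let $X_0$ be an $N\times N$ matrix of independent standard complex Gaussian variables. For $0\le\tau\le1$ put
\[
X=\tfrac12\sqrt{1+\tau}\,(X_0+X_0^T)+\tfrac12\sqrt{1-\tau}\,(X_0-X_0^T),
\]
so that $\E X_{ij}\overline{X}_{kl}=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$. This is the Ginibre ensemble for $\tau=0$ and the complex symmetric ensemble for $\tau=1$. Up to parametrisation it is the ensemble of \cite{CrM}. All complex Gaussian variables below are circularly symmetric about their means, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

From now on $\tau<1$ and $N\ge5$. Then $X$ has the density
\begin{equation}\label{density}
\mathsf p(X)=\frac{e^{-\mathsf q(X)}}{\pi^{N^2}(1+\tau)^N(1-\tau^2)^{N(N-1)/2}},\qquad
\mathsf q(X)=\frac{\|X\|^2-\tau\tr X\overline X}{1-\tau^2},
\end{equation}
which is invariant under $X\mapsto U^TXU$ for unitary $U$. The eigenvalues $z_j$ are almost surely simple. For an eigenvalue $z$ choose unit vectors with $Xv=zv$ and $X^T\ell=z\ell$, and set
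\[
O=\frac1{|\ell^Tv|^2},\qquad \eta=|\ell^*v|^2 .
\]
For a symmetric matrix one would have $\eta=1$. The eigenvalue density and the mean overlap function are
\[
\rho_N(z)=\E\sum_j\delta(z-z_j),\qquad \OO_N(z)=\E\sum_jO_j\,\delta(z-z_j).
\]

We also need a weighted version of the ensemble. For $\gamma\in[0,1]^n$, let $Y_\gamma$ be the centred complex Gaussian $n\times n$ matrix whose entries satisfy
\begin{equation}\label{Ygamma}
\E Y_{ij}\overline Y_{kl}=\delta_{ik}\delta_{jl}+\tau\gamma_i\gamma_j\delta_{il}\delta_{jk}.
\end{equation}

\subsection{Exact formulae at finite $N$}

Let $A,B,t$ be independent, where $A,B$ are standard exponential variables and $t$ has density $\frac{N-1}2(1-t)^{(N-3)/2}$ on $(0,1)$. Write
\[
\langle F\rangle=\frac{e^{-|z|^2}}{\pi(1+\tau)(N-1)!}\,
\E\Bigl[F\,e^{\tau|z|^2t/(1+\tau)}\bigl(|z|^2+A+\tau B\bigr)^{N-2}\Bigr].
\]

\begin{prop}\label{PropMean}
For all $z\in\C$,
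\begin{align}
\rho_N(z)&=\bigl\langle t(A+\tau B)+(1-\tau^2)(1-t)A+|z|^2(1-\tau+\tau t)^2\bigr\rangle,\label{rho}\\
\OO_N(z)&=\bigl\langle(\tau^2+(1-\tau^2)A)(|z|^2t+A+\tau B)+(1-\tau)^2|z|^2(1-t)A\bigr\rangle.\label{OO}
\end{align}
\end{prop}

The density $\rho_N$ was first computed in \cite{CrM}. We include \eqref{rho} because we need it in this form.

To describe both eigenvectors, fix their relative phase by $\ell^*v=\sqrt\eta$ and choose their common phase uniformly at random. Let $v'=(\ell-\sqrt\eta\,v)/\sqrt{1-\eta}$, and let $S$ be the symmetric $2\times2$ matrix $(v,v')^T(v,v')$. Then
\[
O=|\omega_\eta(S)|^{-2},\qquad \omega_\eta(S)=\sqrt\eta\,S_{11}+\sqrt{1-\eta}\,S_{12}.
\]
Let $h_N(S)$ be the probability density proportional to $\det(1-S^*S)^{(N-5)/2}$ on $\{S^*S<1\}$, with respect to $d^2S_{11}\,d^2S_{12}\,d^2S_{22}$. Put
\begin{gather*}
a=(-\sqrt{1-\eta},\sqrt\eta)^T,\qquad b=(0,1)^T,\qquad R=(1-S^*S)^{1/2},\\
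V=\frac{1-\tau^2}{1-\tau^2\eta},\qquad V_0=\frac{1-\tau^2}{1-\tau\eta},\qquad
D=\frac{\tau^2(1-\eta)^2}{(1-\tau^2)(1-\tau\eta)},\\
H(S)=\frac{\|S\|^2}{1+\tau}+\frac{V_0|a^TSb|^2-V\bigl(\|Sa\|^2+\|Sb\|^2+2\tau\sqrt\eta\re (Sa)^*Sb\bigr)}{(1+\tau)^2}.
\end{gather*}
Finally, define the $3\times3$ matrix
\[
\Lambda=-\frac z{1+\tau}\begin{pmatrix}(V_0/V)\,a^TSb&\sqrt V\,\bigl(R(a+\tau\sqrt\eta\,b)\bigr)^T\\[2pt]
\sqrt V\,R(b+\tau\sqrt\eta\,a)&-(1+\tau)\overline S\end{pmatrix}
\]
and the random $(N-1)\times(N-1)$ matrix
\begin{equation}\label{Z}
Z=\bigl(\Lambda\oplus(-z)1_{N-4}\bigr)+\xi e_1e_1^T+Y_{(\sqrt\eta,1,\dots,1)}.
\end{equation}
Here $\xi$ is an independent centred complex Gaussian variable with $\E|\xi|^2=D$.

\begin{prop}\label{PropJoint}
The mean density of the triples $(z_j,\eta_j,S_j)$ is
\begin{equation}\label{joint}
\begin{split}
\mathcal R_N(z,\eta,S)={}&\frac{(N-1)\,|\omega_\eta(S)|^2\,h_N(S)}{\pi\,((N-1)!)^2\,(1+\tau)^2(1-\tau\eta)}
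\Bigl(\frac{1-\eta}{1-\tau^2\eta}\Bigr)^{N-2}\\
&\times\exp\Bigl\{|z|^2\Bigl(-2+\frac{2\tau(1-\tau)\eta}{1-\tau^2\eta}+H(S)\Bigr)\Bigr\}\,V^4\,\E|\det Z|^4 .
\end{split}
\end{equation}
For every $z$, its integral over $\eta$ and $S$ equals $\rho_N(z)$.
\end{prop}

Conditioning on an eigenvalue at $z$ will mean using the probability density $\mathcal R_N(z,\cdot,\cdot)/\rho_N(z)$.

\subsection{The bulk scaling limit of the overlap}

We now let $\tau=\tau_N\in[0,1)$ depend on $N$, and assume that
\begin{equation}\label{scaling}
N(1-\tau)\to g\in[0,\infty],\qquad z=\sqrt N w,\qquad w\text{ fixed},\quad r=|w|<1 .
\end{equation}
We use the notation
\[
\lambda=N(1-r^2),\qquad\theta=g(1-r^2),\qquad\beta=1+\tau-2\tau r^2,\qquad k=N(1-\tau)\beta .
\]
For $0<\theta<\infty$ and $x>0$, put $y=x+2\theta$ and
\begin{equation}\label{f}
\begin{split}
f_\theta(x)=\frac{(x+\theta)e^{-x}}{4\theta^3}\Bigl[&y^2-4y+2-2\theta e^{-\theta}(xy-x-y-2)\\
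&-e^{-2\theta}(x^2-4x+2)\Bigr].
\end{split}
\end{equation}
At the endpoints put $f_0(x)=\frac1{12}x(x^2+2x+2)e^{-x}$ and $f_\infty(x)=e^{-x}$. The following theorem is our main result.

\begin{thm}\label{Main}
Assume \eqref{scaling} and condition on an eigenvalue at $z$. Then
\[
\Bigl(\frac{k\eta}{1-\eta},\ \frac{\lambda}{(1+\eta)O}\Bigr)\longrightarrow(x,G)
\]
in distribution, where $x$ and $G$ are independent, with densities $f_\theta(x)$ and $Ge^{-G}$ on $(0,\infty)$. In particular, the following limits hold in distribution.

\noindent\textbf{(a)} For $g=0$, $\ (\eta,O/\lambda)\to\bigl(1,\frac1{2G}\bigr)$.

\noindent\textbf{(b)} For $0<g<\infty$,
\[
\Bigl(\eta,\frac O\lambda\Bigr)\longrightarrow\Bigl(\frac{x}{x+2\theta},\ \mathsf O_\theta\Bigr),\qquad
\mathsf O_\theta=\frac{x+2\theta}{2(x+\theta)}\,\frac1G .
\]

\noindent\textbf{(c)} For $g=\infty$, which includes every fixed $\tau<1$, $\ (\eta,O/\lambda)\to\bigl(0,\frac1G\bigr)$.
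\end{thm}

\subsection{The mean overlap in the bulk and at the edge}

The limit laws have heavy tails, so convergence of the conditional mean $\OO_N/\rho_N$ is a separate statement. Let
\[
m(\theta)=1-\frac{1-e^{-\theta}}{2\theta},\qquad m(0)=\frac12,\qquad m(\infty)=1 .
\]

\begin{thm}\label{ThmMean}
\textbf{(a)} Under \eqref{scaling}, $\rho_N(z)\to1/\pi$ and $\OO_N(z)/\lambda\to m(\theta)/\pi$.

\noindent\textbf{(b)} Suppose that $\sqrt N(1-\tau)\to\kappa\in[0,\infty)$ and $|z|^2=N+u\sqrt N$, with $u\in\mathbb R$ fixed. Then
\[
\begin{split}
\frac{\OO_N(z)}{\sqrt N}\to\frac1{4\pi\sqrt{2\pi}}\int_{(0,\infty)^3}
&\bigl[(1+2\kappa A)(t+A+B)+\kappa^2A\bigr]\\
&\times e^{-\frac14t^2+\frac14(2u-\kappa)t-\frac12(u+A+B)^2-\kappa B}\,dt\,dA\,dB .
\end{split}
\]
\end{thm}

\subsection{The interpolating law}

\begin{thm}\label{ThmInter}
Each $f_\theta$, $0\le\theta\le\infty$, is a probability density. The variable $\mathsf O_\theta$ converges in distribution to $1/(2G)$ as $\theta\to0$, and to $1/G$ as $\theta\to\infty$. Its mean is $m(\theta)$.
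\end{thm}

\section{Comparing the limiting laws}\label{Compare}

The two endpoint laws differ only by a factor $2$. One might therefore expect the crossover to be a mere change of scale, but it is not. For a constant multiple of $1/G$, the product of the mean and the mean of the reciprocal is $2$. For $0<\theta<\infty$ the variable $\eta=x/(x+2\theta)$ is not constant, so the Cauchy--Schwarz inequality gives
\[
\E\,\mathsf O_\theta\cdot\E\,\mathsf O_\theta^{-1}=2\,\E\frac1{1+\eta}\,\E(1+\eta)>2 .
\]
The laws for different $\theta$ are also distinct, since $m$ is strictly increasing. The variable $\eta$ plays a role similar to that of the fluctuating phase rigidity in the Hermitian crossover \cite{LBB}.

There is, however, a combination of $O$ and $\eta$ that does not detect the crossover. Perturb $X$ in the direction of an independent copy $X'$. The velocity of the eigenvalue is $\ell^TX'v/\ell^Tv$, and its variance given $X$ is $(1+\tau\eta)O$.

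\begin{cor}
For every sequence $\tau_N\in[0,1)$ and every $|w|<1$, conditionally on an eigenvalue at $\sqrt Nw$, we have $(1+\tau\eta)O/\lambda\to1/G$ in distribution.
\end{cor}

\begin{proof}
By passing to subsequences we may assume \eqref{scaling}. Then either $\tau\to1$, or $\eta\to0$ in probability. In both cases $(1+\tau\eta)/(1+\eta)\to1$ in probability, and Theorem \ref{Main} applies.
\end{proof}

\section{Proof of Proposition \ref{PropMean} and Proposition \ref{PropJoint}}\label{ProofExact}

We start from a Kac--Rice formula. This approach to non-Hermitian ensembles was developed, with one eigenvector, by Fyodorov \cite{F25}. See also \cite{ABBCS} for integration over the variety of eigenpairs.

Let $\mathfrak d(M)$ be the product of the $N-1$ largest singular values of $M$, and let
\[
L(v)=\{M:Mv=0\},\qquad L(v,\ell)=\{M:Mv=0,\ \ell^TM=0\}.
\]
These spaces carry Lebesgue measure $dM$. We write $dv,d\ell$ for the uniform probability measure on the unit sphere, and $c_N=\pi^{N-1}/(N-1)!$ for the volume of $\C\mathbb P^{N-1}$.

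\begin{prop}\label{KR}
Let $F\ge0$ be measurable and independent of the phases of $v$ and $\ell$. Then
\begin{equation}\label{KR2}
\E\sum_jF(z_j,v_j,\ell_j)=c_N^2\int d^2z\,dv\,d\ell\;F\,|\ell^Tv|^2\int_{L(v,\ell)}\mathfrak d(M)^4\,\mathsf p(z+M)\,dM .
\end{equation}
Moreover, for every $v$ and every measurable $\Phi\ge0$,
\begin{equation}\label{KR1}
c_N\int d\ell\int_{L(v,\ell)}\Phi(M)\,\mathfrak d(M)^2\,dM=\int_{L(v)}\Phi(M)\,dM .
\end{equation}
\end{prop}

\begin{proof}
Consider the map $(z,[v],[\ell],M)\mapsto X=z+M$, where $M\in L(v,\ell)$. Almost every $X$ has one preimage for each eigenvalue. Move $v$ and $\ell$ in directions $\dot v\perp v$ and $\dot\ell\perp\ell$, and transport $L(v,\ell)$ by the corresponding unitary rotations. The differential is
\[
\dot X=\dot z\,1-M\dot v\,v^*-\overline\ell\,\dot\ell^TM+\dot M,\qquad \dot M\in L(v,\ell).
\]
For $M$ of rank $N-1$, the last three terms range over mutually orthogonal subspaces whose sum is the orthogonal complement of $\overline\ell v^*$. The maps $\dot v\mapsto M\dot v$ and $\dot\ell\mapsto\dot\ell^TM$ each have real Jacobian $\mathfrak d(M)^2$. The component of the identity matrix along $\overline\ell v^*$ is $\ell^Tv$. So the Jacobian is $|\ell^Tv|^2\mathfrak d(M)^4$, and the area formula gives \eqref{KR2}. The same computation with $z$ and $v$ held fixed gives \eqref{KR1}.
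\end{proof}

\subsection*{Proof of Proposition \ref{PropMean}}
Apply \eqref{KR1} to the integrand of \eqref{KR2} at fixed $z$. This gives
\[
\rho_N(z)=c_N\int dv\int_{L(v)}|\ell^Tv|^2\,\mathfrak d(M)^2\,\mathsf p(z+M)\,dM,
\]
where $\ell$ is now the unit left null vector of $M$. The formula for $\OO_N(z)$ is the same without the factor $|\ell^Tv|^2$.

For uniform $v$, the variable $t=|v^Tv|^2$ has the density used in the definition of $\langle\cdot\rangle$, see \cite{For06}. After a change of phase and a real rotation we have $v=(\cos\phi,i\sin\phi,0,\dots,0)^T$ with $0\le\phi\le\pi/4$. Let $U$ have the columns $v$, $(\sin\phi,-i\cos\phi,0,\dots,0)^T$, $e_3,\dots,e_N$. Then
\[
J=U^TU=\begin{pmatrix}\sqrt t&\sqrt{1-t}\\ \sqrt{1-t}&-\sqrt t\end{pmatrix}\oplus1_{N-2}.
\]
The substitution $M\mapsto U^TMU$ turns $L(v)$ into $L(e_1)$, $\mathsf p(z+M)$ into $\mathsf p(zJ+M)$, and $\ell^Tv$ into $\ell^TJe_1$. The integral over $L(e_1)$ is therefore a conditional expectation for $M=X-zJ$ given $Xe_1=zJe_1$, multiplied by the density of $Xe_1$ at that point. This density is
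\[
\pi^{-N}(1+\tau)^{-1}\exp\{-|z|^2+\tau|z|^2t/(1+\tau)\}.
\]
Under the conditioning, the entries $X_{1j}$, $j\ge2$, are independent, with means $\tau zJ_{j1}$ and variance $\sigma^2=1-\tau^2$. The lower right block of size $N-1$ is independent of them and keeps its law.

For $M\in L(e_1)$ and $h\in\C^N$ we have $|\det(M+he_1^T)|=|\ell^Th|\,\mathfrak d(M)$. Hence, if $\zeta$ is an independent standard complex Gaussian vector,
\begin{equation}\label{column}
\E|\det(M+(\zeta+h)e_1^T)|^2=\E\,\mathfrak d(M)^2+\E\,|\ell^Th|^2\mathfrak d(M)^2 .
\end{equation}
Take $h=0$ or $h=Je_1$, and divide the first row of the matrix on the left by $\sigma$. The result has the law of $(K\oplus(-z)1_{N-2})+Y_{(0,1,\dots,1)}$, where
\[
K=\begin{pmatrix}(\tau\zeta_0+h_1)/\sigma&-(1-\tau)z\sqrt{1-t}/\sigma\\ h_2&z\sqrt t\end{pmatrix}
\]
and $\zeta_0$ is an independent standard complex Gaussian variable. By Proposition \ref{Duality} (i), (ii) and (iv), the left side of \eqref{column} equals
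\[
\sigma^2\,\E\Bigl[(|z|^2+A+\tau B)^{N-2}\bigl(|\det K|^2+A\|K\|^2+A^2+\tau B(|K_{11}|^2+A)\bigr)\Bigr].
\]
Average over $\zeta_0$. The value at $h=0$ gives \eqref{OO}. The difference between the values at $h=Je_1$ and $h=0$ gives \eqref{rho}. \qed

\subsection*{Proof of Proposition \ref{PropJoint}}
Under $dv\,d\ell$ the variable $\eta$ has density $(N-1)(1-\eta)^{N-2}$. Up to phases,
\[
v=Ue_1,\qquad \ell=U(\sqrt\eta\,e_1+\sqrt{1-\eta}\,e_2),
\]
where $U$ is a Haar unitary independent of $\eta$. Then $S$ is the upper left $2\times2$ block of the COE matrix $J=U^TU$, and it has density $h_N$, see \cite{For06}.

Substitute $M\mapsto U^TMU$ in \eqref{KR2}. We are free to change the last $N-2$ columns of $U$ by a unitary matrix, and we use this to arrange
\[
J=\begin{pmatrix}S&R^T\\R&-\overline S\end{pmatrix}\oplus1_{N-4}.
\]
Indeed, polar decomposition puts the first two columns in this form. Symmetry and unitarity then force the block $-\overline S$, and the remaining symmetric unitary block is unitarily congruent to the identity. Write $T=(-\overline S)\oplus1_{N-4}$, and regard $Ra$ and $Rb$ as vectors in $\C^{N-2}$ by appending zeros.

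The transformed space $L(v,\ell)$ is parametrised isometrically by
\[
M=\begin{pmatrix}\mu\,ab^T&a\,\mathbf r^T\\ \mathbf c\,b^T&M'\end{pmatrix},\qquad\text{and}\qquad
\mathfrak d(M)=\Bigl|\det\begin{pmatrix}\mu&\mathbf r^T\\ \mathbf c&M'\end{pmatrix}\Bigr| .
\]
Since $J$ is symmetric and $a^Tb=\sqrt\eta$,
\[
\begin{split}
\mathsf q(zJ+M)={}&\frac{N|z|^2}{1+\tau}+\frac{|\mu|^2}{V_0}
+\frac{\|\mathbf r\|^2+\|\mathbf c\|^2-2\tau\sqrt\eta\re\mathbf c^*\mathbf r}{1-\tau^2}+\mathsf q(M')\\
&+\frac2{1+\tau}\re\overline z\Bigl(\overline{a^TSb}\,\mu+(Ra)^*\mathbf r+(Rb)^*\mathbf c+\tr T^*M'\Bigr).
\end{split}
\]

Complete the squares. Under the resulting Gaussian law, $\mu$, the pairs $(\mathbf r_j,\mathbf c_j)$ and $M'$ are independent. The variance of $\mu$ is $V_0$. Each pair has variances $V$ and covariance $V\tau\sqrt\eta$. The block $M'$ has the covariance of the original ensemble.

Now divide the first row and the first column of the matrix in the formula for $\mathfrak d(M)$ by $\sqrt V$. Its mean becomes $\Lambda\oplus(-z)1_{N-4}$. Because $V_0/V^2=1+\tau\eta+D$, its law is that of $Z$. Thus the Gaussian expectation of $\mathfrak d(M)^4$ is $V^4\E|\det Z|^4$.

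It remains to find the total mass $\int\mathsf p(zJ+M)\,dM$. The determinant of the covariance is
\[
V_0\Bigl(\frac{(1-\tau^2)^2}{1-\tau^2\eta}\Bigr)^{N-2}(1+\tau)^{N-2}(1-\tau^2)^{(N-2)(N-3)/2}.
\]
By \eqref{density}, the mass is therefore
\[
\pi^{1-2N}(1+\tau)^{-2}(1-\tau\eta)^{-1}(1-\tau^2\eta)^{2-N}e^{|z|^2E},
\]
where
\[
E=\frac{\|T\|^2-N}{1+\tau}+\frac{V_0|a^TSb|^2+V\bigl(\|Ra\|^2+\|Rb\|^2+2\tau\sqrt\eta\re(Ra)^*Rb\bigr)}{(1+\tau)^2}.
\]
Using $\|T\|^2=N-4+\|S\|^2$ and $R^*R=1-S^*S$, we get
\[
E=-\frac4{1+\tau}+\frac{2V(1+\tau\eta)}{(1+\tau)^2}+H(S)=-2+\frac{2\tau(1-\tau)\eta}{1-\tau^2\eta}+H(S).
\]
This proves \eqref{joint}. The last assertion holds because $\rho_N(z)$ was computed from the same integrand of \eqref{KR2} at the same $z$. \qed

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

We prove a pointwise asymptotic lower bound for the rescaled density, and then check that the bound has the full mass $1/\pi$. This removes the need for tail estimates in $\eta$ and $S$. We use Theorem \ref{ThmMean}(a) and Theorem \ref{ThmInter}, whose proofs do not depend on this section. By passing to subsequences we may assume that $\tau\to\tau_*\in[0,1]$. Then $\beta\to\beta_*>0$.

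Substitute $\eta=x/(x+k)$ and $S=\Sigma/\sqrt N$, and let $p_N(x,\Sigma)$ be the density \eqref{joint} in the new variables. Fix $x>0$ and $\Sigma$, and put $y_N=x+k$. Then $d\eta/dx=(1-\eta)/y_N$, and
\[
\frac{1-\tau^2\eta}{1-\eta}=1+\frac{(1+\tau)x}{N\beta},\qquad \frac{1-\tau\eta}{1-\eta}=1+\frac{x}{N\beta}.
\]
Consequently
\begin{equation}\label{VD}
V\sim V_0\sim\frac{(1+\tau)y_N}{N\beta},\qquad DV\to\tau_*^2,
\end{equation}
and
\[
\Bigl(\frac{1-\eta}{1-\tau^2\eta}\Bigr)^{N-2}\exp\frac{2|z|^2\tau(1-\tau)\eta}{1-\tau^2\eta}
\longrightarrow\exp\frac{-(1+\tau_*)x+2\tau_*r^2x}{\beta_*}=e^{-x}.
\]
Also $N^{-3}h_N(\Sigma/\sqrt N)\to(4\pi^3)^{-1}e^{-\|\Sigma\|^2/2}$, where the constant follows by dominated convergence. Therefore
\begin{equation}\label{pN}
p_N(x,\Sigma)=\frac{1+o(1)}\pi\,|\omega_\eta(\Sigma)|^2\,\frac{e^{-\|\Sigma\|^2/2+r^2H(\Sigma)}}{4\pi^3}\,
\frac{V^4e^{-x}}{(1+\tau)^2y_N}\,\DD_N,
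\end{equation}
with
\[
\DD_N=\frac{e^{-2Nr^2}}{((N-1)!)^2}\,\E|\det Z|^4 .
\]

For $0\le\theta<\infty$ and $y=x+2\theta$, define
\begin{equation}\label{Pi}
\begin{split}
\Pi_\theta(x)=3\int_{[0,1]^2}&|t_1-t_2|\,e^{-\theta(t_1+t_2)}\\
&\times\bigl[1+(1+y-2\theta t_1)(1+y-2\theta t_2)\bigr]\,dt_1dt_2 .
\end{split}
\end{equation}
In Section \ref{ProofMean} we check that
\begin{equation}\label{fPi}
f_\theta(x)=\tfrac1{12}(x+\theta)e^{-x}\,\Pi_\theta(x).
\end{equation}

\begin{prop}\label{Lower}
Let $\theta_N=(1-\tau)\lambda$.

\noindent a) If $g<\infty$, then $\liminf N^4\lambda^{-8}\DD_N\ge\Pi_\theta(x)/(6y^2)$.

\noindent b) If $g=\infty$ and $\tau_*=1$, then $\liminf\theta_N^3N^4\lambda^{-8}\DD_N\ge1/2$.

\noindent c) If $\tau_*<1$, then $\displaystyle\liminf\frac{\DD_N}N\ge\frac{\beta_*^3(1-r^2)^2}{(1-\tau_*)^3(1+\tau_*)^4}$.
\end{prop}

\begin{proof}
We use the notation $Q$, $\Delta$, $\BB$ of Appendix \ref{App} with $\nu=2$. For $s=\lambda+\sqrt Nu$ with $u$ fixed, Stirling's formula gives
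\begin{equation}\label{Stirling}
\frac{e^{-Nr^2-s}(Nr^2+s)^{N-4}}{(N-1)!}\,ds\sim N^{-3}\,\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,du .
\end{equation}

\emph{Parts a) and b).} Here $\tau\to1$ and $k\sim2\theta_N$. By \eqref{VD}, $V\sim y_N/\lambda\to0$ and $D\sim\lambda/y_N$.

For $\zeta\in\C$, multiply the first row and the first column of $\Lambda$ by $\zeta$, so that the corner is multiplied by $\zeta^2$. Denote the resulting matrix \eqref{Z} by $Z_\zeta$. The function $\zeta\mapsto\E|\det Z_\zeta|^4$ is subharmonic. It is also radial, because multiplying the first row and column of the random part of $Z$ by the same phase preserves its law. Hence $\E|\det Z|^4\ge\E|\det Z_0|^4$.

The mean of $Z_0$ is diagonalised by a unitary congruence that fixes $e_1$ and so preserves the covariance. Let $\varsigma_1,\varsigma_2$ be the singular values of $\Sigma$, and put $P=\sqrt\tau\,p$. Proposition \ref{Duality} gives
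\[
\E|\det Z_0|^4=\E\Bigl[\Delta(Nr^2;q,P)^{N-4}\,\Delta(|\xi|^2;q,\sqrt\eta P)\prod_{i=1}^2\Delta(r^2\varsigma_i^2;q,P)\Bigr].
\]
The integrand is nonnegative, so Fatou's lemma will apply.

Write the quaternionic singular value decomposition
\[
Q(q,P)=W_1\,Q(\diag(\sqrt{s_1},\sqrt{s_2}),0)\,W_2,\qquad W_1,W_2\in Sp(2).
\]
In these coordinates (see \cite{ForBook}) the law of $(q,P)$ is
\[
\frac{\tau^{-4}}{72}(s_1-s_2)^4s_1s_2\,e^{-s_1-s_2-(1/\tau-1)\|P\|^2}\,ds_1ds_2\,dW_1dW_2 ,
\]
with $dW_i$ the Haar probability measure. The constant $72$ is fixed by normalisation at $\tau=1$.

We replace $W_1$ by the variable $W=W_1W_2$ and use the Cartan decomposition for $Sp(2)/U(2)$, see \cite{Due}:
\[
W=Q(U_1,0)\,Q\bigl(\diag(\sqrt{1-t_i}),\diag(\sqrt{t_i})\bigr)\,Q(U_2,0).
\]
Under Haar measure, $U_1,U_2$ may be taken to be independent Haar unitaries, and $(t_1,t_2)$ has density $3|t_1-t_2|$ on $[0,1]^2$.

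Put $s_i=\lambda+\sqrt Nu_i$. For fixed $u_1,u_2$ we have $Q(q,P)=\sqrt\lambda\,W+O(1)$, uniformly in the other variables. It follows that $\Delta(r^2\varsigma_i^2;q,P)\sim\lambda^2$ and
\[
(1/\tau-1)\|P\|^2=\tau^{-1}\bigl(\sqrt{\theta_N(t_1+t_2)}+o(1)\bigr)^2 .
\]
The squared singular values of $Q(q,\sqrt\eta P)$ are $s_i'=\lambda(1-(1-\eta)t_i+o(1))$, and
\[
\E_\xi\,\Delta(|\xi|^2;q,\sqrt\eta P)=D^2+(D+s_1')(D+s_2').
\]
For independent standard real Gaussians, $\E(u_1-u_2)^4=12$. By \eqref{Stirling}, the limiting integral over $u_1,u_2$, together with the two factors $\Delta(r^2\varsigma_i^2;q,P)$, contributes
\[
\tfrac{12}{72}\,N^2\lambda^2N^{-6}\cdot\lambda^4=\tfrac16\lambda^6N^{-4}.
\]

In case a) we have $D/\lambda\to1/y$ and $1-\eta\to2\theta/y$. So $\lambda^{-2}\E_\xi\Delta$ tends to $y^{-2}$ times the square bracket in \eqref{Pi}, and Fatou's lemma gives the claim.

In case b) first substitute $t_i=t_i'/\theta_N$. For fixed $t_1',t_2'$ we have $\lambda^{-2}\E_\xi\Delta\to1$. Since $\int_0^\infty\!\int_0^\infty|t_1'-t_2'|e^{-t_1'-t_2'}dt_1'dt_2'=1$, Fatou's lemma gives the constant $\frac16\cdot3=\frac12$.

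\emph{Part c).} Now $\eta\to0$, both $V$ and $V_0$ tend to $1-\tau_*^2$, and $D$ is bounded. By Proposition \ref{Duality},
\[
\DD_N=\int\E_\xi\,\BB_{(\sqrt\eta,1,1)}(\Lambda+\xi e_1e_1^T;q,\sqrt\tau p)\,d\mathfrak m_N,
\]
where $\mathfrak m_N$ is the standard Gaussian law of $(q,p)$ multiplied by
\[
e^{-2Nr^2}\Delta(Nr^2;q,\sqrt\tau p)^{N-4}/((N-1)!)^2 .
\]

We first bound the mass of $\mathfrak m_N$ from below. By unitary invariance we may take $q=\diag(\sqrt{s_1},\sqrt{s_2})$, with density $\frac12(s_1-s_2)^2e^{-s_1-s_2}$. Put $s_i=\lambda+\sqrt Nu_i$, and fix $u_1,u_2,p$. Let $p_+,p_-$ be the symmetric and antisymmetric parts of $p$. We have
\begin{gather*}
\Delta(Nr^2;q,\sqrt\tau p)=N^2r^4+Nr^2(s_1+s_2+\tau\|p\|^2)+\det Q(q,\sqrt\tau p),\\
\begin{split}\det Q(q,\sqrt\tau p)&=s_1s_2\det(1+\tau q^{-1}\overline pq^{-1}p)\\
&=s_1s_2+\tau\lambda(\|p_+\|^2-\|p_-\|^2)+o(N).\end{split}
\end{gather*}
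Since $\Delta(Nr^2;q,0)\sim N^2$, it follows that
\[
\Bigl(\frac{\Delta(Nr^2;q,\sqrt\tau p)}{\Delta(Nr^2;q,0)}\Bigr)^{N-4}\to
\exp\bigl\{\tau_*\|p_+\|^2+\tau_*(2r^2-1)\|p_-\|^2\bigr\}.
\]
The Gaussian mean of this limit is $(1-\tau_*)^{-3}\beta_*^{-1}$. By \eqref{Stirling} and Fatou's lemma,
\begin{equation}\label{mass}
\liminf N^5\int d\mathfrak m_N\ge(1-\tau_*)^{-3}\beta_*^{-1}.
\end{equation}

Next we locate the mass. Write $(q,p)=\sqrt N(\tilde q,\tilde p)$, and let $\tilde s_1,\tilde s_2$ be the squared singular values of $Q(\tilde q,\sqrt\tau\tilde p)$. In these variables the density of $\mathfrak m_N$ is at most
\[
N^C\exp\{-(N-4)\Psi-4\|\tilde q\|^2-4\|\tilde p\|^2\},
\]
where $C$ is a constant and
\[
\Psi=\sum_{i=1}^2\bigl(r^2+\tilde s_i-1-\log(r^2+\tilde s_i)\bigr)+(1-\tau)\|\tilde p\|^2 .
\]
Outside any neighbourhood of the compact set $\mathcal K=\{\tilde p=0,\ \tilde q^*\tilde q=1-r^2\}$, the function $\Psi$ is bounded below by a positive constant, uniformly for large $N$. Polynomials of bounded degree with bounded coefficients therefore have exponentially small integrals there. By \eqref{mass}, these are negligible relative to the total mass.

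Finally, $\Lambda/\sqrt N$ converges to a matrix with squared singular values $r^2\frac{1-\tau_*}{1+\tau_*}$ (twice) and $0$. By homogeneity, $N^{-6}\E_\xi\BB$ is a polynomial in $\tilde q,\tilde p$ and their conjugates, with convergent coefficients. By Proposition \ref{Duality}(iii), its limit on $\mathcal K$ is the constant
\[
\Bigl(1-r^2+r^2\frac{1-\tau_*}{1+\tau_*}\Bigr)^4(1-r^2)^2=\frac{\beta_*^4(1-r^2)^2}{(1+\tau_*)^4}.
\]
Multiplying by \eqref{mass} proves c).
\end{proof}

We can now complete the proof of the theorem. Let $n(\Sigma)$ be the density under which $\Sigma_{11},\Sigma_{12},\Sigma_{22}$ are independent centred complex Gaussians with
\[
\E|\Sigma_{12}|^2=\frac1{1-r^2},\qquad\E|\Sigma_{11}|^2=\E|\Sigma_{22}|^2=\frac{2(1+\tau_*)}{\beta_*}.
\]
In each of the three cases of Proposition \ref{Lower},
\[
H(\Sigma)\to\frac{\tau_*}{1+\tau_*}\bigl(|\Sigma_{11}|^2+|\Sigma_{22}|^2\bigr)+|\Sigma_{12}|^2,
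\]
so the Gaussian factor in \eqref{pN} converges:
\[
\frac{e^{-\|\Sigma\|^2/2+r^2H(\Sigma)}}{4\pi^3}\to\frac{(1+\tau_*)^2}{\beta_*^2(1-r^2)}\,n(\Sigma).
\]
Let $\eta_*$ be the limit of $\eta$. It equals $x/(x+2\theta)$ if $g<\infty$, and $0$ if $g=\infty$. Insert Proposition \ref{Lower} into \eqref{pN}. In case a) use $V\sim y/\lambda$, the identity $1+\eta_*=2(x+\theta)/y$, and \eqref{fPi}. In case b) use $V\sim y_N/\lambda$ and $y_N\sim2\theta_N$. In case c) use $V\to1-\tau_*^2$ and $y_N\sim N(1-\tau_*)\beta_*$. In all cases the result is
\begin{equation}\label{liminf}
\liminf\pi\,p_N(x,\Sigma)\ge p_*(x,\Sigma):=f_\theta(x)\,\frac{(1-r^2)|\omega_{\eta_*}(\Sigma)|^2}{1+\eta_*}\,n(\Sigma).
\end{equation}

Either $\tau_*=1$ or $\eta_*=0$. So under $n$ the variable $\omega_{\eta_*}(\Sigma)$ is complex Gaussian with variance $(1+\eta_*)/(1-r^2)$, and the fraction in \eqref{liminf} is a standard exponential variable. It follows that $p_*$ is a probability density. Under $p_*$ the same fraction has the size-biased density $Ge^{-G}$, and it is independent of $x$.

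The conditional densities $\hat p_N=p_N/\rho_N(z)$ have mass one, and $\rho_N(z)\to1/\pi$. Thus $\liminf\hat p_N\ge p_*$, and dominated convergence gives
\[
\int|\hat p_N-p_*|=2\int(p_*-\hat p_N)_+\longrightarrow0 .
\]
Finally, $k\eta/(1-\eta)=x$, and
\[
\frac\lambda{(1+\eta)O}=\frac{(1-r^2)|\omega_\eta(\Sigma)|^2}{1+\eta}
\]
converges pointwise to the fraction in \eqref{liminf}. Theorem \ref{Main} follows. \qed

\section{Proof of Theorem \ref{ThmMean} and Theorem \ref{ThmInter}}\label{ProofMean}

\subsection*{Proof of Theorem \ref{ThmMean}}
Put $s=A+\tau B$. Let $\varphi_N$ be the gamma density of shape $N-1$, and let
\[
\mu_N(dt)=\tfrac{N-1}2(1-t)^{(N-3)/2}e^{\tau|z|^2t/(1+\tau)}\,dt .
\]
Then
\begin{equation}\label{bracket}
\langle F\rangle=\frac1{\pi(1+\tau)(N-1)}\int_0^1\mu_N(dt)\int_0^\infty ds\,\varphi_N(|z|^2+s)\int_0^{s/\tau}dB\,Fe^{-(1-\tau)B}.
\end{equation}
We will use the bound
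\begin{equation}\label{tbound}
(1-t)^{(N-3)/2}\le\exp\{-(N-3)(t/2+t^2/4)\}.
\end{equation}

Assume \eqref{scaling}. Rescale $t$ by $1/N$ and apply dominated convergence using \eqref{tbound}. The mass of $\mu_N$ is asymptotic to $(1+\tau)/\beta$. After normalisation, its mean is asymptotic to $2(1+\tau)/(N\beta)$, and its second moment is $O(N^{-2})$. The measure $\varphi_N(|z|^2+s)\,ds$ on $s>0$ has mass tending to $1$, and under it $s/\lambda\to1$ in every $L^p$, $p<\infty$. As the integrands in Proposition \ref{PropMean} are polynomials, these facts justify the limits below.

If $g<\infty$, substitute $B=su/\tau$ and $A=s(1-u)$. Since $\beta\to2(1-r^2)$, we get
\begin{align*}
\rho_N(z)&\to\frac1{2\pi}\int_0^1\bigl(2+2\theta(1-u)\bigr)e^{-\theta u}\,du=\frac1\pi,\\
\frac{\OO_N(z)}\lambda&\to\frac1{2\pi}\int_0^1\bigl(1+2\theta(1-u)\bigr)e^{-\theta u}\,du=\frac{m(\theta)}\pi .
\end{align*}

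If $g=\infty$, substitute $B=u/(1-\tau)$. The upper limit for $u$ tends to infinity, $A/\lambda\to1$, and $\langle1\rangle\sim1/(\pi k)$. Observe that
\[
(1-\tau^2)\lambda+(1-\tau)^2|z|^2=k\to\infty .
\]
So the integrands in \eqref{rho} and \eqref{OO} are asymptotic to $k$ and $\lambda k$, respectively. This proves (a).

For (b), replace $(t,A,B)$ by $(t/\sqrt N,\sqrt NA,\sqrt NB)$. For fixed values of the new variables,
\begin{gather*}
\mu_N(dt)\sim\tfrac12\sqrt N\,e^{-t^2/4+(2u-\kappa)t/4}\,dt,\\
\varphi_N(|z|^2+s)\sim(2\pi N)^{-1/2}e^{-(u+A+B)^2/2}.
\end{gather*}
The last exponential in \eqref{bracket} tends to $e^{-\kappa B}$. The integrand of \eqref{OO} is asymptotic to $\sqrt N[(1+2\kappa A)(t+A+B)+\kappa^2A]$. Dominated convergence applies, by \eqref{tbound} and by the bound $\sqrt N\varphi_N(N+\sqrt Nu')\le Ce^{-u'}$ for $u'\ge u$. Collecting the factors proves (b). \qed

\subsection*{Proof of Theorem \ref{ThmInter}}
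We first verify \eqref{fPi}. It is immediate for $\theta=0$. For $\theta>0$, let $I_0,I_1,I_2$ be the integrals of $1$, $s_1+s_2$ and $s_1s_2$ against $|s_1-s_2|e^{-s_1-s_2}$ over $[0,\theta]^2$. Elementary integration gives
\begin{align*}
I_0&=1-2\theta e^{-\theta}-e^{-2\theta},\\
I_1&=3-(4\theta+2\theta^2)e^{-\theta}-(3+2\theta)e^{-2\theta},\\
I_2&=\tfrac32-2\theta^2e^{-\theta}-(\tfrac32+3\theta+\theta^2)e^{-2\theta}.
\end{align*}
By \eqref{Pi},
\[
P_\theta(x):=\tfrac13\theta^3\,\Pi_\theta(x)=(y^2+2y+2)I_0-2(y+1)I_1+4I_2 .
\]
This is the square bracket in \eqref{f}, which proves \eqref{fPi} and shows that $f_\theta>0$. Using $\int_0^\infty x^je^{-x}dx=j!$, we find
\[
\int_0^\infty(x+\theta)e^{-x}P_\theta\,dx=4\theta^3,\qquad
\int_0^\infty e^{-x}P_\theta\,dx=4\theta(\theta-1+e^{-\theta}).
\]
The first identity says that $f_\theta$ has mass one, and this is clear for $f_0$ and $f_\infty$. Since $\E G^{-1}=1$, the two identities give
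\[
\E\,\mathsf O_\theta=\frac1{8\theta^3}\int_0^\infty(x+2\theta)e^{-x}P_\theta\,dx=\frac12+\frac{\theta-1+e^{-\theta}}{2\theta}=m(\theta).
\]
By \eqref{fPi}, $f_\theta\to f_0$ pointwise as $\theta\to0$. By \eqref{f}, $f_\theta\to f_\infty$ pointwise as $\theta\to\infty$. Scheff\'e's lemma gives convergence in $L^1$ in both cases. Hence $(x+2\theta)/(2x+2\theta)$ tends in probability to $1/2$ and to $1$, respectively. \qed

\appendix
\section{A duality for moments of determinants}\label{App}

Dualities of the following kind are known for Ginibre and for complex symmetric matrices, see \cite{LZ,For25}. We need a version for the covariance \eqref{Ygamma}, and derive it by the usual method of Grassmann integration.

For complex $\nu\times\nu$ matrices $q,p$, let
\[
Q(q,p)=\begin{pmatrix}q&p\\-\overline p&\overline q\end{pmatrix}.
\]
This is the complex form of a quaternion matrix. Its squared singular values $s_1,\dots,s_\nu$ each occur twice, and $\sum_\alpha s_\alpha=\|q\|^2+\|p\|^2$. Put $\Delta(u;q,p)=\prod_\alpha(u+s_\alpha)$.

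\begin{prop}\label{Duality}
For $n\times n$ matrices $K$ there is a function $\BB_\gamma(K;q,p)$ such that
\[
\E|\det(K+Y_\gamma)|^{2\nu}=\E\,\BB_\gamma(K;q,\sqrt\tau\,p),
\]
where on the right $q,p$ are independent standard complex Gaussian matrices. It is a polynomial in $\gamma$ and in the entries of $K,q,p$ and their conjugates, and it is homogeneous of degree $2\nu n$ in $(K,q,p)$. It has the following properties.

\noindent(i) It is multiplicative over the diagonal blocks of a block diagonal $K$.

\noindent(ii) For $n=1$ it equals $\Delta(|K|^2;q,\gamma p)$.

\noindent(iii) For $p=0$ it equals $\prod_i\Delta(\sigma_i^2;q,0)$, where the $\sigma_i$ are the singular values of $K$.

\noindent(iv) For $\nu=1$, $n=2$ and $\gamma=(0,1)$ it equals
\[
|\det K|^2+|q|^2\|K\|^2+|q|^4+|p|^2(|K_{11}|^2+|q|^2).
\]
\end{prop}

\begin{proof}
Take Grassmann variables $\phi_{i\alpha},\psi_{i\alpha},\tilde\phi_{i\alpha},\tilde\psi_{i\alpha}$, with $i\le n$ and $\alpha\le\nu$, and set
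\[
\mathcal A(K)=\sum_{i,j,\alpha}\bigl(\phi_{i\alpha}K_{ij}\psi_{j\alpha}-\tilde\phi_{i\alpha}\overline K_{ij}\tilde\psi_{j\alpha}\bigr).
\]
Normalise the Berezin integral by $\int e^{\mathcal A(K)}=|\det K|^{2\nu}$. By \eqref{Ygamma},
\[
\E\,e^{\mathcal A(Y_\gamma)}=\exp\sum_{i,j,\alpha,\alpha'}\bigl(\phi_{i\alpha}\tilde\phi_{i\alpha'}\,\psi_{j\alpha}\tilde\psi_{j\alpha'}
-\tau\gamma_i\gamma_j\,\phi_{i\alpha}\tilde\psi_{i\alpha'}\,\psi_{j\alpha}\tilde\phi_{j\alpha'}\bigr).
\]
For a standard complex Gaussian $\zeta$ and even elements $F_1,F_2$, we have $\E e^{\zeta F_1+\overline\zeta F_2}=e^{F_1F_2}$. This gives the asserted identity with
\[
\BB_\gamma(K;q,p)=\int\exp\Bigl\{\mathcal A(K)+\sum_i(\phi_i,\psi_i)\,Q(q,\gamma_ip)\,(\tilde\phi_i,\tilde\psi_i)^T\Bigr\},
\]
where $\phi_i=(\phi_{i1},\dots,\phi_{i\nu})$, and likewise for the other variables. Polynomiality, homogeneity and (i) are immediate.

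For (ii), let $\Omega=Q(0,1)$ and $Q=Q(q,\gamma p)$. Then $\Omega^{-1}Q^T\Omega=Q^*$. The integral is a Pfaffian whose square is
\[
\det\begin{pmatrix}K\Omega&Q\\-Q^T&-\overline K\Omega\end{pmatrix}=\det(|K|^2+Q^*Q).
\]
For $K\ne0$ the sign is fixed by continuity from $Q=0$, and the case $K=0$ follows by continuity in $K$.

For (iii), the exponent is bilinear in $(\phi,\tilde\psi)$ and $(\psi,\tilde\phi)$. So the integral equals
\[
\det\begin{pmatrix}K\otimes1&1\otimes q\\-1\otimes q^*&K^*\otimes1\end{pmatrix},
\]
and singular value decompositions of $K$ and $q$ give the claim.

In (iv), the variable $p$ enters only through $p\,\phi_2\tilde\psi_2-\overline p\,\psi_2\tilde\phi_2$. Multiply $\phi,\tilde\psi$ by a phase and $\psi,\tilde\phi$ by its inverse. This changes only the phase of $p$, so $\BB$ is an affine function of $|p|^2$. The constant term is given by (iii). The term containing $|p|^2$ uses all four variables with $i=2$, so its coefficient is the same as for diagonal $K$. By (i) and (ii), that coefficient is $|K_{11}|^2+|q|^2$.
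\end{proof}

\end{document}
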